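\documentclass[11pt]{article}
\usepackage[a4paper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fs}{\mathbb{F}_{q^2}}
\newcommand{\cP}{\mathcal{P}}

\title{A Short Construction of the Jin--Xing Quantum MDS Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xing constructed $q$-ary quantum MDS codes of lengths $q^2+1$ and $r(q-1)+1$ whose minimum distance can exceed $q/2+1$. The known proofs treat the two lengths separately, and the second length requires an analysis of exponents modulo $r(q-1)$. We obtain both families from one degree count in the plane $\F_q^2$. The first comes from a polynomial without zeros, and the second from a polynomial vanishing on a union of lines through the origin. No analysis of exponents is needed, and the hypothesis $q\equiv r-1\pmod{2r}$ is replaced by a parity condition.
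\end{abstract}

\section{Introduction}
Let $q$ be a prime power. An $[[n,\kappa,d]]_q$ quantum code is a subspace of $(\mathbb{C}^q)^{\otimes n}$ of dimension $q^\kappa$ and minimum distance $d$. The quantum Singleton bound says that $\kappa\le n-2d+2$, and the code is called maximum-distance-separable (MDS) when equality holds. The usual source of such codes is a generalized Reed--Solomon (GRS) code over $\Fs$ that is Hermitian self-orthogonal \cite{AK,KKKS}.

By this route Jin and Xing \cite{JX} found two families, of lengths $q^2+1$ and $r(q-1)+1$, with large minimum distance. The purpose of this paper is to give one short argument for both.

\subsection*{Main result and comparison with previous proofs}
The following proofs are the closest to ours.
\begin{itemize}
\item[(a)] The original proof \cite{JX} uses a criterion for a linear system over $\Fs$ to be solvable over $\F_q$, the duals of GRS codes, a case analysis of residues modulo $r(q-1)$, and differentials on the projective line.
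\item[(b)] For length $q^2+1$, the shortest proof we know is that of Ball \cite[Theorem 4]{Ball}. It takes the values of an irreducible polynomial as column multipliers and evaluates power sums over $\Fs$. Such multipliers also appear in \cite{FF18}.
\item[(c)] For length $r(q-1)+1$, the shortest proof we know is that of He, Xu and Chen \cite[Section 2]{HXC}. It evaluates power sums over the subgroup of order $r(q-1)$, and its main step is to decide when this order divides an exponent $i+qj$.
\item[(d)] Fang and Fu \cite[Sections 4 and 5]{FF19} use unions of cosets and cover, among other cases, every $r<q+1$ of the same parity as $q+1$. They need a similar analysis of exponents, Vandermonde determinants and the solvability criterion of \cite{JX}, with separate constructions for the two parities.
\end{itemize}
We prove the following result.

\begin{thm}[Main Theorem]\label{thm:main}
An $[[n,n-2d+2,d]]_q$ quantum MDS code exists in each of the following cases, where $d\ge1$.
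\begin{itemize}
\item[{\rm (i)}] $n=q^2+1$, and $d\le q-1$ or $d=q+1$.
\item[{\rm (ii)}] $n=r(q-1)+1$ and $d\le (q+r+1)/2$, where $1\le r\le q+1$, the number $q+1-r$ is even, and $(r,d)\ne(q+1,q+1)$.
\end{itemize}
Part {\rm (ii)} applies to every positive $r$ with $q\equiv r-1\pmod{2r}$. If $3\mid q+1$, it gives length $(q^2+2)/3$ with every $d\le(2q+2)/3$.
\end{thm}
\begin{proof}
For $d=1$ take the whole space. For $d\ge2$, both parts are Theorem~\ref{thm:quantum} with $k=d-1$. If $q\equiv r-1\pmod{2r}$, then $q+1-r$ is even and $r$ divides $q+1$, so $r\le q+1$. The last assertion is the case $r=(q+1)/3$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} contains all that is proved in the main theorem of \cite{JX}. The wording there also admits the pair $(r,d)=(q+1,q+1)$, but the proof given for $r=q+1$ covers only $d\le q$. This pair has to be excluded: for $q=2$ it would be a $[[4,0,3]]_2$ code, which does not exist \cite{HS}. (For non-prime $q$, a recent preprint \cite{McG} reaches these parameters with stabilizers that are not $\F_q$-linear.)
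\end{rem}

The parameters in Theorem~\ref{thm:main} are all known, by (a)--(d). The simplification is that a single computation, no longer than the one in (b), now gives both parts. The subgroups, the analysis of exponents and the linear systems over $\Fs$ all disappear.

\subsection*{Our techniques}
We regard $\Fs$ as a plane over $\F_q$. The map $\alpha\mapsto\alpha^q$ then has degree $1$ rather than $q$, and every polynomial of degree less than $2q-2$ sums to zero. If the Hermitian product of two polynomials of degree less than $k$ is weighted by a polynomial $w$ of degree $2(q-k)$, only the leading term survives. One coordinate at infinity cancels that term. It remains to choose $w$ with the right number of zeros and with a nonzero surviving term.

Such weights are words of the puncture code of Rains \cite{Rains}, and Reed--Muller codes were used to supply words of puncture codes in \cite{SK}. Ball and Vilar \cite[Theorem 3.1]{BV} determined the whole puncture code of a Reed--Solomon code. Our Lemma~\ref{lem:code} amounts to an easy special case of their theorem, and we prove it directly. Their examples also include weights that vanish on lines, though without the coordinate at infinity. The use of a polynomial without zeros for Part (i) follows \cite{JX,FF18,Ball}. The step we have not found elsewhere is the derivation of Part (ii) from total degree and the interpolation argument of Lemma~\ref{lem:lines}.

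\subsection*{Organization of the paper}
Section 2 contains two lemmas on sums over the plane. Section 3 constructs the classical codes. Section 4 passes to quantum codes by the standard Hermitian construction, which is the only result we use beyond elementary algebra.

\section{A sum over the plane}
Fix $\theta\in\Fs\setminus\F_q$ and identify $(x,y)\in\F_q^2$ with $x+\theta y\in\Fs$. Every $F\in\Fs[X,Y]$ then defines a function on $\Fs$, and we put
\[S(F)=\sum_{\alpha\in\Fs}F(\alpha).\]
Degree always means total degree, and a form is a homogeneous polynomial. Let
\[Z=X+\theta Y,\qquad \bar Z=X+\theta^qY,\qquad N=Z\bar Z.\]
Their values at $\alpha$ are $\alpha$, $\alpha^q$ and $\alpha^{q+1}$. The quadratic form $N$ has coefficients in $\F_q$ and vanishes only at the origin.

The first lemma is the fact underlying the Chevalley--Warning theorem.

\begin{lem}\label{lem:sum}
If $\deg F<2q-2$, then $S(F)=0$. Moreover, $S(N^{q-1})=-1$.
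\end{lem}
\begin{proof}
We have $S(X^iY^j)=\bigl(\sum_{x\in\F_q}x^i\bigr)\bigl(\sum_{y\in\F_q}y^j\bigr)$. If $i+j<2q-2$, one exponent is less than $q-1$, and the corresponding power sum is zero. The function $N^{q-1}$ is $0$ at the origin and $1$ at the other $q^2-1$ points.
\end{proof}

The second lemma says that some factors of $N^{q-1}$ can be exchanged for distinct lines while the sum stays nonzero.

\begin{lem}\label{lem:lines}
Let $t$ be an integer with $0\le 2t\le q$. There is a product $P$ of $2t$ pairwise non-proportional linear forms over $\F_q$ such that $S(PN^{q-1-t})\ne0$.
\end{lem}
\begin{proof}
There are $q+1$ lines through the origin. Let $\ell_0,\dots,\ell_{2t}$ be linear forms over $\F_q$ defining $2t+1$ of them, and put $P_i=\prod_{j\ne i}\ell_j$. At a nonzero point of the line $\ell_i=0$, exactly one of these products is nonzero, namely $P_i$. So they are linearly independent, and they are a basis of the $(2t+1)$-dimensional space of forms of degree $2t$. Writing $N^t=\sum_i\lambda_iP_i$, we get
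\[\sum_i\lambda_i\,S(P_iN^{q-1-t})=S(N^{q-1})=-1.\]
Hence some $P_i$ has the required property.
\end{proof}

\section{Hermitian Self-Orthogonal GRS Codes}
A linear code $C\subseteq\Fs^n$ is Hermitian self-orthogonal if $\sum_i a_ib_i^q=0$ for all codewords $(a_i)$ and $(b_i)$.

Let $\cP_k$ be the space of one-variable polynomials over $\Fs$ of degree less than $k$. For $f\in\cP_k$, write $f(\infty)$ for its coefficient of degree $k-1$. Given $n\ge k$, distinct $\alpha_1,\dots,\alpha_{n-1}\in\Fs$ and nonzero $v_1,\dots,v_n\in\Fs$, consider the GRS code
\begin{equation}\label{eq:grs}
\bigl\{\bigl(v_1f(\alpha_1),\dots,v_{n-1}f(\alpha_{n-1}),\,v_nf(\infty)\bigr):\ f\in\cP_k\bigr\}.
\end{equation}
A nonzero $f$ has at most $k-1$ roots, and at most $k-2$ if $f(\infty)=0$. Thus \eqref{eq:grs} is an $[n,k,n-k+1]$ MDS code.

\begin{lem}\label{lem:code}
Let $1\le k\le q$, and let $w\in\F_q[X,Y]$ satisfy
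\[\deg w\le 2(q-k)\qquad\text{and}\qquad c:=S(wN^{k-1})\ne0.\]
Suppose that $w$ is nonzero at exactly $n-1$ points, where $n\ge k$. Then there is a Hermitian self-orthogonal $[n,k]$ MDS code over $\Fs$.
\end{lem}
\begin{proof}
Call these points $\alpha_1,\dots,\alpha_{n-1}$. The elements $w(\alpha_i)$ and $c$ lie in $\F_q^*$, and the norm $v\mapsto v^{q+1}$ maps $\Fs^*$ onto $\F_q^*$. So we may form the code \eqref{eq:grs} with $v_i^{q+1}=w(\alpha_i)$ for $i<n$ and $v_n^{q+1}=-c$.

Let $f,g\in\cP_k$, and let $\bar g$ be obtained by raising the coefficients of $g$ to the $q$th power. Then $f(\alpha)g(\alpha)^q$ is the value at $\alpha$ of
\[f(Z)\,\bar g(\bar Z)=f(\infty)g(\infty)^q\,N^{k-1}+R,\qquad\text{where }\deg R<2k-2\]
(so $R=0$ if $k=1$). The Hermitian product of the two codewords is therefore
\[S\bigl(w\,f(Z)\,\bar g(\bar Z)\bigr)-c\,f(\infty)g(\infty)^q=S(wR).\]
This is zero by Lemma~\ref{lem:sum}, since $\deg(wR)<2q-2$.
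\end{proof}

The two families correspond to two choices of $w$. In both cases $n\ge q\ge k$.

\begin{thm}\label{thm:full}
For $1\le k\le q$ with $k\ne q-1$, there is a Hermitian self-orthogonal $[q^2+1,k]$ MDS code over $\Fs$.
\end{thm}
\begin{proof}
Put $e=q-k$. If $e=0$, take $w=1$. If $e\ge2$, the map $x\mapsto x^e-x$ on $\F_q$ sends both $0$ and $1$ to $0$, so it misses some $\gamma\in\F_q$; take $w=N^e-N-\gamma$. In either case $w$ has no zeros and equals $N^e$ plus terms of lower degree. Hence $S(wN^{k-1})=-1$ by Lemma~\ref{lem:sum}, and Lemma~\ref{lem:code} applies.
\end{proof}

\begin{thm}\label{thm:lines}
Let $1\le r\le q+1$ with $q+1-r$ even. For $1\le k\le(q+r-1)/2$ with $k<q$, there is a Hermitian self-orthogonal $[r(q-1)+1,k]$ MDS code over $\Fs$.
\end{thm}
\begin{proof}
Write $q+1-r=2t$, so that $k\le q-t$. Take $P$ from Lemma~\ref{lem:lines} and put $w=PN^{q-k-t}$. This is a form of degree $2(q-k)>0$. It vanishes exactly at the origin and on the $2t$ lines defined by $P$. So it is nonzero at exactly $r(q-1)$ points, the nonzero points of the other $r$ lines through the origin. Since $S(wN^{k-1})=S(PN^{q-1-t})\ne0$, Lemma~\ref{lem:code} applies.
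\end{proof}

\begin{exm}\label{exm:five}
Let $q=5$, $r=2$, $k=3$ and $\theta^2=2$, so that $N=X^2-2Y^2$. The form $w=X^4-Y^4$ is a product of four linear forms. It is nonzero only at the eight nonzero points of the two axes, and $S(wN^2)=4-16\ne0$ in $\F_5$. We obtain a Hermitian self-orthogonal $[9,3,7]$ code over $\F_{25}$.
\end{exm}

\section{Quantum codes}
We use the Hermitian construction in its usual form for MDS codes.

\begin{lem}[{\cite{AK}, \cite[Corollary 19]{KKKS}; see \cite[Section 2]{Ball}}]\label{lem:herm}
A Hermitian self-orthogonal $[n,k,n-k+1]$ code over $\Fs$ gives rise to an $[[n,n-2k,k+1]]_q$ quantum MDS code.
\end{lem}

\begin{thm}\label{thm:quantum}
An $[[n,n-2k,k+1]]_q$ quantum MDS code exists in each of the following cases.
\begin{itemize}
\item[{\rm (i)}] $n=q^2+1$ and $1\le k\le q$, with $k\ne q-1$.
\item[{\rm (ii)}] $n=r(q-1)+1$ and $1\le k\le(q+r-1)/2$, where $1\le r\le q+1$, the number $q+1-r$ is even, and $(r,k)\ne(q+1,q)$.
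\end{itemize}
\end{thm}
\begin{proof}
The conditions in (ii) imply $k<q$. Apply Lemma~\ref{lem:herm} to the codes of Theorems~\ref{thm:full} and~\ref{thm:lines}.
\end{proof}

\begin{exm}
Example~\ref{exm:five} yields a $[[9,3,4]]_5$ code. This is the case $q=5$ of the family with length $(q^2+2)/3$ and minimum distance $(2q+2)/3$.
\end{exm}

\end{document}
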